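\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}

\title{Dimension and Free Exploration in Contextual Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
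In a linear contextual bandit, each of $K$ arms has an unknown parameter in $\R^d$. Users arrive with context vectors, and the expected reward of an arm is the inner product of its parameter with the context. The greedy algorithm gives every user the arm that currently looks best. With two arms and diverse contexts, it is known to have logarithmic regret. With more arms, this guarantee was only known to hold with some positive probability. We ask what happens for $K\ge3$. We show that, on every generic instance, greedy learns with probability one if and only if $d\ge K-1$. Its expected regret has a second threshold: it is $\Theta(T)$ for $d\le K-2$, it is $\Theta(T^{2-d/(K-2)})$ for $K-1\le d<2K-4$, and it is $O(\log T)$ for $d\ge 2K-4$. In the single case $(K,d)=(4,3)$, we show that the exponent is tight in the worst case over instances rather than on each instance. The same results hold after a warm start of any fixed length.
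\end{abstract}

\section{Introduction}

Many decisions are made for one person at a time using records of how earlier people fared. A doctor choosing among treatments looks at the outcomes of similar patients. A shopper choosing among products reads the reviews of customers with similar needs. Neither wants to take an option that looks worse just to improve the records. This is good for the person at hand, but it carries a risk for those who come later. An option with a few unlucky outcomes may never be chosen again, and then the mistake is never corrected.

The theory of \emph{multi-armed bandits} has long recognized this risk \cite{Rothschild74}. Its standard remedy is deliberate exploration, in which some users receive an option that is not the best guess for them. A more recent literature on \emph{free exploration} \cite{BBK21,KMRWW18,RSVW23} observes that the remedy may be unnecessary when users differ from one another. An option that looks bad for one user may look good for the next, and so a greedy decision maker may end up trying everything.

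Bastani, Bayati and Khosravi \cite{BBK21} made this precise in a basic model of personalization. Each user has a context $x\in\R^d$, each arm $i$ has an unknown parameter $\beta_i\in\R^d$, and the expected reward is $\ip{x}{\beta_i}$. They proved that with two arms and diverse contexts, greedy has regret $O(\log T)$ over $T$ rounds. The reason is that, whatever the two estimates are, each arm is preferred on a half-space of contexts. With three arms this reason disappears, because the region of an arm can be arbitrarily thin or empty. For more than two arms they could only guarantee success with some positive probability. To our knowledge, it has remained open whether greedy always learns, even for three arms and contexts uniform on a disk.

In this paper, we answer this question for every number of arms $K\ge3$ and every dimension $d$. We consider contexts whose density is bounded below near the origin and has Gaussian tails, and parameters in general position. Our main results, Theorems~\ref{thm:as}--\ref{thm:large}, identify three behaviors.
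\begin{center}
\begin{tabular}{lll}
\hline
Dimension & Regret of a single run & Expected regret\\
\hline
$d\le K-2$ & linear with positive probability & $\Theta(T)$\\
$K-1\le d<2K-4$ & $O(\log T)$ with probability one & $\Theta(T^{2-d/(K-2)})$\\
$d\ge 2K-4$ & $O(\log T)$ with probability one & $O(\log T)$\\
\hline
\end{tabular}
\end{center}
With five arms, for example, the expected regret has order $T$ in dimension three, order $T^{2/3}$ in dimension four, order $T^{1/3}$ in dimension five, and is $O(\log T)$ from dimension six on. The bounds hold on each instance separately, with one exception. For $(K,d)=(4,3)$ the upper bound $O(\sqrt T)$ holds on each instance, and we show that no smaller exponent holds for all of them.

In Section~\ref{sec:warm}, we extend the results to a greedy algorithm that begins by sampling each arm a fixed number of times. Such a warm start is the usual way to obtain guarantees for more than two arms. We show that it changes neither the thresholds nor the exponents.

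\paragraph{Techniques}
We call an arm settled once it has been sampled well in all directions. If $s$ arms are settled and another estimate lies at a small distance $D$ from the affine hull of their estimates, then at least a fraction of order $D^{s-1}$ of the users reject all the settled arms. Our first step shows that few such users are needed to settle a new arm. The difficulty is that the contexts received by a given arm may be nearly degenerate. We get around it by conditioning on the event that \emph{some} unsettled arm is pulled. However rare this event is, the context remains spread out in the directions orthogonal to the hull.

It follows that a long delay requires an estimate very close to the affine hull of other arms' true parameters. Our second step bounds the probability of such a coincidence. The estimates are computed from adaptively selected data and can have singular densities, so we derive a self-bounding inequality for the expected number of visits near the hull. One change of measure then combines the two steps without losing logarithmic factors, which is needed at the threshold $d=2K-4$. For the lower bounds, we steer one estimate next to the simplex spanned by the others and show that it stays there.

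\section{Related Work}

The closest work is \cite{BBK21}, whose model we use. Besides the two-arm theorem, it notes that greedy may drop an arm, gives a lower bound on the probability of logarithmic regret for general $K$, and designs an algorithm that starts exploring when greedy appears to fail. Its two-arm theorem needs weaker distributional assumptions than ours, and covers some discrete contexts. Goldenshluger and Zeevi \cite{GZ13} studied the two-arm model earlier with forced sampling, and showed that $\log T$ is the optimal order of regret in the minimax sense.

A parallel line of work gives each arm its own context vector. When all arms share one parameter, every pull is informative about every arm, and greedy does well under Gaussian perturbations \cite{KMRWW18,SWB20,RSVW23} or local anti-concentration \cite{KO24}. For arm-specific parameters, \cite{KMRWW18,SWB20} prove high-probability bounds after a warm start, using independent perturbations of the arms' contexts. In our model a single context is shared by all arms, and this is the source of the thresholds. Those papers also track how their bounds depend on the size of the perturbation, whereas we determine the dependence on $T$ for a fixed instance.

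Failures of greedy learning have been studied in control \cite{LR82} and in bandits without contexts \cite{BHSS23}. Slivkins, Xu and Zuo \cite{SXZ25} characterize the success of greedy for finite classes of reward functions. The polynomial rates that we find come from the continuum of possible estimates. On the empirical side, \cite{BAL21} reports that greedy is competitive on many data sets. The idea that differences in tastes can sustain learning also appears in economics, for observational learning \cite{GPR06} and for learning from outcomes with binary qualities \cite{KL26}.

Our proofs use the self-normalized supermartingale and the log-determinant argument in the form given in \cite{APS11}, and the trace-exponential method of \cite{AW02}.

\section{Model}

There are $K\ge3$ arms with unknown parameters $\beta_1,\dots,\beta_K\in\R^d$. In round $t$ a context $x_t\in\R^d$ arrives, an arm $a_t\in[K]$ is pulled, and the reward $y_t=\ip{x_t}{\beta_{a_t}}+\eps_t$ is observed. We write $\F_t$ for the history of the first $t$ rounds, and ``time $t$'' means the end of round $t$. Fix a constant $\kappa\ge1$. The noise $\eps_t$ is independent of $(\F_{t-1},x_t,a_t)$. It has mean zero and a fixed positive continuous density that is at most $\kappa e^{-u^2/\kappa}$ at each $u\in\R$.

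\begin{definition}[Diverse Contexts]
The contexts are \emph{diverse} if, given $\F_{t-1}$, the context $x_t$ has a density $p_t$ with
\[
\kappa^{-1}\one\{|x|\le 1/\kappa\}\le p_t(x)\le \kappa e^{-|x|^2/\kappa}.
\]
\end{definition}

\begin{definition}[Generic Instance]
The instance is \emph{generic} if any $d+1$ or fewer of the $K+1$ points $0,\beta_1,\dots,\beta_K$ are affinely independent.
\end{definition}

\noindent We assume both conditions throughout. Fix any $\lambda>0$. The ridge estimate of $\beta_i$ at time $t$ is
\[
b_{i,t}=V_{i,t}^{-1}\sum_{r\le t:\,a_r=i}y_rx_r,
\qquad\text{where}\quad
V_{i,t}=\lambda I+\sum_{r\le t:\,a_r=i}x_rx_r^\top .
\]

\begin{definition}[Greedy and Its Regret]
The \emph{greedy algorithm} pulls an arm $a_t$ maximizing $\ip{x_t}{b_{i,t-1}}$, breaking ties uniformly at random. Its \emph{regret} is $R_T=\sum_{t\le T}\ell_t$, where $\ell_t=\max_i\ip{x_t}{\beta_i-\beta_{a_t}}$.
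\end{definition}

\noindent We let $\pi_{i,t}=\P(a_t=i\mid\F_{t-1})$. The letters $c,C$ denote positive constants that may change from line to line. They, and the constants in asymptotic notation, may depend on $K,d,\kappa,\lambda$, the noise density and the parameters, but never on time. In almost sure statements the implied constant may be random.

\subsection{Discussion of the Assumptions}

\xhdr{Diverse Contexts} A density bounded below near the origin is the basic example of covariate diversity in \cite{BBK21}. Our definition includes nondegenerate Gaussians and uniform distributions on bounded neighborhoods of the origin. It also includes bounded contexts that are chosen by an adaptive adversary and then perturbed by Gaussian noise of fixed variance.

\xhdr{Generic Instances} This condition excludes a set of parameters of Lebesgue measure zero. The origin appears in it because it is the estimate of an arm that has never been pulled.

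\xhdr{Ridge Estimates} Ridge regression is one of the versions of greedy proposed in \cite{BBK21}. With Gaussian noise and suitable independent Gaussian priors, $b_{i,t}$ is the posterior mean. The algorithm then describes a sequence of myopic Bayesian users who see all earlier contexts and outcomes.

\section{How Different Dimensions Compare}

Greedy pulls an arm with positive probability only if its estimate is a vertex of the convex hull of all the estimates. When $K\le d+1$, any $K$ points in general position are all vertices. This alone does not imply learning, since the estimates could approach a degenerate position while their regions shrink. Our first theorem rules this out.

\begin{theorem}[Almost sure learning]\label{thm:as}
If $d\ge K-1$, then $R_T=O(\log T)$ with probability one.
\end{theorem}

The expected regret also depends on the rare runs in which learning is slow. This leads to three regions.

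\xhdr{When the dimension is small,} one estimate can be surrounded by $d+1$ others and stay surrounded forever.

\begin{theorem}[Small $d$]\label{thm:small}
If $d\le K-2$, then $\liminf_T R_T/T>0$ with positive probability, and $\E[R_T]=\Theta(T)$.
\end{theorem}

\xhdr{When the dimension is intermediate,} every arm eventually returns, but the delay has a heavy tail. To see the exponent, consider the simplex spanned by $K-1$ of the parameters. It has codimension $d-K+2$, so the remaining estimate lands within $\delta$ of its middle with probability about $\delta^{d-K+2}$. That arm then waits about $\delta^{-(K-2)}$ rounds for its next pull.

\begin{theorem}[Intermediate $d$]\label{thm:mid}
Let $K-1\le d<2K-4$. If $K\ge5$, then $\E[R_T]=\Theta(T^{2-d/(K-2)})$. In the remaining case $(K,d)=(4,3)$ we have $\E[R_T]=O(\sqrt T)$, and for every $\gamma>0$ and all large enough $L$, the instance $L\beta_1,\dots,L\beta_4$ has $\E[R_T]=\Omega(T^{1/2-\gamma})$.
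\end{theorem}

\xhdr{When the dimension is large,} long delays are rare enough that the two-arm guarantee is restored. For three arms this happens already in the plane.

\begin{theorem}[Large $d$]\label{thm:large}
If $d\ge 2K-4$, then $\E[R_T]=O(\log T)$.
\end{theorem}

\subsection{How long an arm can be neglected}

All four theorems follow from bounds on the time for which an arm can be neglected. For $d\ge K-1$, define
\[
\alpha=\frac{d-K+2}{K-2}\quad\text{if }K\ge4,\qquad \alpha=1\quad\text{if }K=3.
\]

\begin{proposition}\label{prop:upper}
Let $d\ge K-1$. There is a constant $c_0>0$ such that $\tau=\sup(\{0\}\cup\{r:\min_i\pi_{i,r}<c_0\})$ satisfies $\P(\tau>t)\le Ct^{-\alpha}$ for all $t\ge1$.
\end{proposition}

\noindent This is our main technical result, and it is proved in Appendix~\ref{app:upper}. We bound the number of pulls of unsettled arms (Lemma~\ref{lem:settle}), deduce that a long delay forces an estimate close to an affine hull (Lemma~\ref{lem:stage}), and bound the probability of that event (Lemma~\ref{lem:ball}). The next proposition, proved in Appendix~\ref{app:lower}, gives the converse.

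\begin{proposition}\label{prop:lower}
Let $\beta_{i^*}$ be a vertex of $\conv\{\beta_1,\dots,\beta_K\}$ and let $\nu>0$. Run greedy on the instance $L\beta_1,\dots,L\beta_K$ with $L\ge1$. There are $t_0$ and $c_L>0$, which may depend on $\nu$ and $L$, for which the following hold. Let $B_T$ be the event that $\pi_{i^*,r}\le\nu$ for all $t_0<r\le T$.
\begin{enumerate}
\item[(a)] If $d\le K-2$, then with positive probability arm $i^*$ is never pulled after round $t_0$.
\item[(b)] If $d\ge K-1$ and $K\ge5$, then $\P(B_T)\ge c_LT^{-\alpha}$ for all $T>t_0$.
\item[(c)] If $(K,d)=(4,3)$, then $\P(B_T)\ge c_LT^{-1/2-C/L^2}$ for all $T>t_0$, with $C$ independent of $L$.
\end{enumerate}
\end{proposition}

\noindent After time $\tau$ all arms collect data at a linear rate, and the analysis is routine. Appendix~\ref{app:regret} proves the following.

\begin{lemma}\label{lem:regret}
Let $d\ge K-1$. Then $\E[\ell_{t+1}]\le C/t+C\,\P(\tau>t/2)$, and $R_T=O(\log T)$ almost surely on $\{\tau<\infty\}$.
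\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:as} and~\ref{thm:large}]
Proposition~\ref{prop:upper} shows that $\tau$ is finite almost surely, so Lemma~\ref{lem:regret} gives Theorem~\ref{thm:as}. The two statements also give
\begin{equation}\label{eq:sum}
\E[R_T]\le C\sum_{t\le T}\left(t^{-1}+t^{-\alpha}\right).
\end{equation}
If $d\ge2K-4$, then $d\ge K-1$ and $\alpha\ge1$, so the sum is $O(\log T)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:small} and~\ref{thm:mid}]
The bound $\E[R_T]=O(T)$ always holds. In the intermediate region $1-\alpha=2-d/(K-2)>0$, and \eqref{eq:sum} gives the upper bound.

For the lower bounds, take a vertex $\beta_{i^*}$. There is a ball of contexts on which arm $i^*$ beats every other arm by a constant margin, and whose conditional probability in every round is at least some constant $2\nu$. The same ball works for every $L\ge1$. By the martingale strong law, it almost surely contains a positive fraction of the contexts. So part (a) of Proposition~\ref{prop:lower} and Fatou's lemma give Theorem~\ref{thm:small}. Also, $\pi_{i^*,r}\le\nu$ implies $\E[\ell_r\mid\F_{r-1}]\ge c$. Hence $\E[R_T]\ge c(T-t_0)\P(B_T)$, and parts (b) and (c) give Theorem~\ref{thm:mid}.
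\end{proof}

\section{An Extension with a Warm Start}\label{sec:warm}

Suppose that each arm is pulled $m$ times in a fixed order, regardless of the contexts, before greedy takes over. This affects only the constants in our bounds.

\begin{theorem}\label{thm:warm}
Theorems~\ref{thm:as}--\ref{thm:large} hold after a warm start of any fixed length $m\ge1$, with constants that may depend on $m$.
\end{theorem}

\noindent In particular, when $d<2K-4$, no warm start whose length is independent of $T$ gives logarithmic expected regret on all generic instances. The proof is in Appendix~\ref{app:warm}.

\appendix

\section{Tools for Ridge Estimates and Cones}

Let $N_{i,t}$ be the number of pulls of arm $i$ up to time $t$. Let $e_{i,t}=b_{i,t}-\beta_i$ and $M_{i,t}=\sum_{r\le t:\,a_r=i}\eps_rx_r$. We write $\|v\|_V^2=v^\top Vv$ and $\beta_S=\{\beta_j:j\in S\}$, and similarly $b_S$. For a cone $U$, let $\omega(U)$ be the volume of its intersection with the unit ball. We often use Ville's inequality: a nonnegative supermartingale started at $1$ ever reaches $w$ with probability at most $1/w$.

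\begin{fact}\label{fact:ridge}
We have $V_{i,t}e_{i,t}=M_{i,t}-\lambda\beta_i$. If an arm with current values $V,b,e$ is pulled with context $x$ and noise $\eps$, then $\det V$ is multiplied by $1+\|x\|^2_{V^{-1}}$, and the new estimate is
\[
b+uV^{-1}x,\qquad u=\frac{\eps-\ip{x}{e}}{1+\|x\|_{V^{-1}}^2}.
\]
Almost surely, an arm that has been pulled never has the same estimate as another arm, since each new estimate has a conditional law without atoms.
\end{fact}

\begin{fact}[Burkholder's and Doob's inequalities]\label{fact:moments}
For each fixed $p\ge2$ and all $r,n$, we have $\E[\max_{k\le n}|M_{i,r+k}-M_{i,r}|^p\mid\F_r]\le Cn^{p/2}$.
\end{fact}

\begin{fact}[\cite{APS11}, proof of Theorem 1]\label{fact:self}
Let $\sigma$ be such that $\E e^{\theta\eps_t}\le e^{\sigma^2\theta^2/2}$ for all $\theta$. (It exists by our assumptions on the noise.) Then
$(\lambda^d/\det V_{i,r})^{1/2}\exp\big(\|M_{i,r}\|^2_{V_{i,r}^{-1}}/(2\sigma^2)\big)$
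is a supermartingale in $r$.
\end{fact}

\begin{fact}[Polar coordinates]\label{fact:polar}
If $\varphi:\R^d\to[0,1]$ is invariant under positive scaling and $a>0$, then $\int\varphi(x)e^{-a|x|^2}dx=C_{a,d}\int_{|x|\le1}\varphi(x)\,dx$. In particular, $c\,\omega(U)\le\P(x_r\in U\mid\F_{r-1})\le C\omega(U)$ for every cone $U$.
\end{fact}

\begin{fact}\label{fact:slab}
Suppose $x$ has density at most $2\kappa e^{-|x|^2/\kappa}$, and let $v$ be a unit vector. Then $\P(|\ip{x}{v}|\le a)\le Ca$. Hence any event of probability at least $p$ intersects $\{|x|\le C_p,\ |\ip{x}{v}|\ge c_p\}$ in probability at least $p/2$, where $c_p,C_p>0$ depend only on $p,\kappa,d$.
\end{fact}

\begin{lemma}\label{lem:eig}
Suppose the conditional densities of the contexts are at most $2\kappa e^{-|x|^2/\kappa}$. Fix an arm $i$ and $p>0$. Let $Y_r=\one\{a_r=i\}x_rx_r^\top/(1+|x_r|^2)$ and $J_r=\#\{v\le r:\pi_{i,v}\ge p\}$. For some $c>0$ depending only on $p,\kappa,d$, the process
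$d^{-1}e^{cJ_r}\tr\exp(-\sum_{v\le r}Y_v)$
is a supermartingale. When its value is at most $w$, we have $\lmin(V_{i,r}-V_{i,0})\ge cJ_r-\log(dw)$.
\end{lemma}

\begin{proof}
Since $0\preceq Y_r\preceq I$, we have $e^{-Y_r}\preceq I-Y_r/2$. If $\pi_{i,r}\ge p$, Fact~\ref{fact:slab} gives $\E[Y_r\mid\F_{r-1}]\succeq2cI$. The first claim now follows from the Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$. The second follows from $\tr e^{-A}\ge e^{-\lmin(A)}$.
\end{proof}

The next lemma measures the set of users who prefer a point $v$ to a set of well-estimated arms.

\begin{lemma}\label{lem:cone}
Let $\beta_S$ be affinely independent with $|S|=s\ge1$, and let $p$ be in the relative interior of $\conv\beta_S$. There are $\eta,c,C>0$ such that the following hold whenever $|b_j-\beta_j|\le\eta$ for all $j\in S$. For $v\in\R^d$, write $D=\dist(v,\aff b_S)$ and $U_v=\{x:\ip{x}{v}>\max_{j\in S}\ip{x}{b_j}\}$.
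\begin{enumerate}
\item[(a)] Each $b_j$ is strictly best within $b_S$ on a cone with $\omega\ge c$.
\item[(b)] If $D>0$, then $\omega(U_v)\ge c\min(1,D)^{s-1}$.
\item[(c)] If $s\ge2$ and $|v-p|\le\eta$, then $\omega(U_v)\le CD^{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by continuity, since each $\beta_j$ is a vertex of $\conv\beta_S$. For the other parts, let $v_0$ be the projection of $v$ onto $\aff b_S$. Write $x=g+h$, with $g$ parallel and $h$ orthogonal to $\aff b_S$. Here $g$ ranges over a space of dimension $s-1$. Fixing $j_0\in S$, we have
\[
\ip{x}{v-b_j}=\ip{h}{v-v_0}+\ip{g}{v_0-b_{j_0}}+\ip{g}{b_{j_0}-b_j}.
\]
This is positive for all $j\in S$ if $|h|\le1/2$, $\ip{h}{v-v_0}\ge D/4$, $\ip{g}{v_0-b_{j_0}}\ge0$ and $|g|\le c\min(1,D)$. The volume of this set gives (b). In (c), for small $\eta$, the simplex $\conv b_S$ contains a relative ball of radius $c$ around $v_0$. So $\max_j\ip{x}{b_j-v}\ge c|g|-D|h|$, and every $x\in U_v$ with $|x|\le1$ has $|g|\le D/c$.
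\end{proof}

We will need the last tool under a second probability measure. Call a measure $\Q$ equivalent to $\P$ \emph{regular} if there is a constant $\kappa'$ such that, under $\Q$ and given $\F_{r-1}$, the pair $(x_r,\eps_r)$ has density at most $\kappa'e^{-(|x|^2+\eps^2)/\kappa'}$, and $x_r$ has density at least $1/\kappa'$ on $\{|x|\le1/\kappa'\}$. The measure $\P$ itself is regular. Constants in statements about $\Q$ may depend on $\kappa'$.

\begin{lemma}\label{lem:fiber}
Let $\Q$ be regular and condition on $\F_{r-1}$. Let $S\subsetneq[K]$ be a possibly empty set of arms that have all been pulled, and let $q=\Q(a_r\notin S\mid\F_{r-1})$. Let $H\neq\{0\}$ be a subspace orthogonal to $b_{j,r-1}-b_{j',r-1}$ for all $j,j'\in S$. Write $x=g+h$ with $g\in H^\perp$ and $h\in H$. There is a function $\psi\ge0$ on $H^\perp$ with $\int\psi\le Cq$ such that the law of $(x_r,\eps_r)$, restricted to $\{a_r\notin S\}$, has density at most
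\[
\psi(g)\,e^{-(|x|^2+\eps^2)/(2\kappa')}.
\]
\end{lemma}

\begin{proof}
Drop the time indices. By Fact~\ref{fact:ridge}, the event $\{a_r\notin S\}$ agrees almost surely with $\{x_r\in U\}$, where
\[
U=\Big\{x:\max_{i\notin S}\ip{x}{b_i}>\max_{j\in S}\ip{x}{b_j}\Big\}.
\]
Define $\psi(g)=C\int_H\one_U(g+h')e^{-|g+h'|^2/(4\kappa')}dh'$. Since $U$ is a cone, Fact~\ref{fact:polar} and regularity give $\int\psi\le C\omega(U)\le Cq$.

Let $x=g+h\in U$, and let $i\notin S$ be a best arm at $x$. For $v\in H$, the number $\ip{v}{b_i-b_j}$ is the same for all $j\in S$, and $x+v\in U$ when it is nonnegative. So $x+v\in U$ for at least half of the unit ball of $H$. This is also true if $S$ is empty. As $|x+v|^2\le2|x|^2+2$, a large enough constant in the definition of $\psi$ gives $\psi(g)\ge\kappa'e^{-|x|^2/(2\kappa')}$. The density bound follows.
\end{proof}

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

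Here $d\ge K-1$. By genericity, the $K$ parameters are affinely independent, and $0\notin\aff\beta_S$ for every nonempty $S\subsetneq[K]$.

We first fix four constants $\eta,c_0,c_1,c_2$. An arm is \emph{accurate} if its estimate is within $\eta$ of its parameter. Round $r$ is a \emph{surprise} for arm $i$ if $a_r=i$ and $|\ip{x_r}{e_{i,r-1}}|\ge c_2$. Let $\chi_{i,r}$ be the probability of this event given $\F_{r-1}$. The following lemma says that when the arms outside an accurate set are rarely pulled, their pulls are often surprises.

\begin{lemma}\label{lem:slow}
The constants can be chosen, with $c_1\le c_0/2$, so that the following holds. Let $S$ be a set of arms that have been pulled and are accurate at time $r-1$, and let $q=\P(a_r\notin S\mid\F_{r-1})$. Then $\pi_{j,r}\ge c_0-q$ for all $j\in S$. If $q<c_1$, then $|S|\ge2$,
\[
\dist(b_{i,r-1},\aff b_{S,r-1})\le Cq^{1/(|S|-1)}\ \text{ for all }i\notin S,
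\qquad\text{and}\qquad q\le2\sum_{i\notin S}\chi_{i,r}.
\]
\end{lemma}

\begin{proof}
Choose $\eta$ and $\rho\in(0,1)$ so that Lemma~\ref{lem:cone} applies to every nonempty $S$, and $\dist(\beta_i,\aff b_S)\ge2\rho$ whenever $i\notin S$ and the arms in $S$ are accurate. By part (a) of that lemma, each $j\in S$ is best within $S$ with probability at least a constant $c_0$. This gives the first claim.

By part (b), for small enough $c_1$ the inequality $q<c_1$ forces $|S|\ge2$ and $\dist(b_i,\aff b_S)\le\rho$ for all $i\notin S$. It also gives the stated distance bound. For the last claim we may assume $S\ne[K]$. Let $H$ be the normal space of $\aff b_S$. For $i\notin S$, the projection of $e_i$ onto $H$ has length at least $\rho$. We integrate the bound of Lemma~\ref{lem:fiber}, first over $h$ and $\eps$ and then over $g$, to get
\[
\P\big(a_r\notin S,\ |\ip{x_r}{e_i}|<c_2\mid\F_{r-1}\big)\le Cqc_2/\rho .
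\]
For small $c_2$, the sum of these probabilities over $i\notin S$ is at most $q/2$.
\end{proof}

Next we collect all the concentration bounds in one supermartingale. Fix the integer $t\ge1$ at which we want to bound $\P(\tau>t)$. No constant below depends on $t$.

\begin{lemma}\label{lem:W}
There is a positive supermartingale $(W_r)_{r\ge0}$ with $W_0=1$ and
\begin{equation}\label{eq:ratio}
W_r\le W_{r-1}\exp\big(C(1+|x_r|^2+\eps_r^2)\big)
\end{equation}
such that, whenever $z\ge1$ and $W_r\le e^z$, every arm $i$ satisfies:
\begin{enumerate}
\item[(a)] $N_{i,r}\le2\sum_{v\le r}\pi_{i,v}+Cz$, and $\sum_{v\le r}\chi_{i,v}\le2\,\#\{\text{surprises for $i$ up to time $r$}\}+Cz$;
\item[(b)] $\tr V_{i,r}\le C(N_{i,r}+z)$;
\item[(c)] $\lmin(V_{i,r})\ge c\,\#\{v\le r:\pi_{i,v}\ge c_1/K\}-Cz$;
\item[(d)] $\|e_{i,r}\|^2_{V_{i,r}}\le C(z+\log(1+N_{i,r}))$;
\item[(e)] $|M_{i,r}|\le Cz\sqrt t$, provided $r\le t$.
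\end{enumerate}
\end{lemma}

\begin{proof}
We take $W$ to be the average of the supermartingales listed below, over all arms. Their number is a constant, so $W_r\le e^z$ bounds each of them by $Ce^z$.

For events $A_v\in\F_v$ with conditional probabilities $P_v$, both $\exp\sum_{v\le r}(\one_{A_v}-2P_v)$ and $\exp\sum_{v\le r}(P_v/2-\one_{A_v})$ are supermartingales. We include them for the pulls of arm $i$ and for its surprises. This gives (a), and also $\sum_{v\le r}\pi_{i,v}\le2N_{i,r}+Cz$.

The probability of pulling arm $i$ at context $x$ is invariant under positive scaling of $x$. So Fact~\ref{fact:polar} gives $\E[\one\{a_v=i\}e^{|x_v|^2/(2\kappa)}\mid\F_{v-1}]\le C\pi_{i,v}$. We may therefore include $\exp\sum_{v\le r}(\one\{a_v=i\}|x_v|^2/(2\kappa)-C\pi_{i,v})$, which gives (b).

The process of Lemma~\ref{lem:eig} with $p=c_1/K$ gives (c). The process of Fact~\ref{fact:self}, together with (b) and Fact~\ref{fact:ridge}, gives (d). For (e), include $\exp(\pm cM_{i,r}^{(k)}/\sqrt t-r/t)$ for each coordinate $k$. These are supermartingales for small $c$, because Jensen's inequality gives $\E[e^{\sigma^2c^2|x_v|^2/(2t)}\mid\F_{v-1}]\le e^{1/t}$.

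Each process satisfies \eqref{eq:ratio}. This is immediate except for the one in Fact~\ref{fact:self}. There we use $\|M\|_{V^{-1}}^2=\max_\theta(2\ip{\theta}{M}-\|\theta\|_V^2)$ and $2\ip{\theta}{x}\eps-\ip{\theta}{x}^2\le\eps^2$, which show that a pull increases $\|M\|^2_{V^{-1}}$ by at most $\eps^2$.
\end{proof}

For $\Lambda>\lambda$, define the set of arms \emph{settled at level $\Lambda$} by
\[
S_r(\Lambda)=\{j:\lmin(V_{j,r})\ge\Lambda\}.
\]
It starts empty and grows with $r$. Let $q_r(\Lambda)=\P(a_r\notin S_{r-1}(\Lambda)\mid\F_{r-1})$. Call round $r$ \emph{fast} if $q_r(\Lambda)\ge c_1$, and \emph{slow} otherwise. From now on $z_0\ge2$ is a sufficiently large constant.

\begin{lemma}\label{lem:settle}
Let $z\ge z_0$ and $\Lambda\ge z^2$, and suppose $W_v\le e^z$ for all $v\le r$. Then, at level $\Lambda$:
\begin{enumerate}
\item[(i)] $\sum_{v\le r}q_v\le C\Lambda$ and $\#\{v\le r:a_v\notin S_{v-1}\}\le C\Lambda$;
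\item[(ii)] if $v\le r$ and $j\in S_v$, then $\lmin(V_{j,r})\ge c(r-v)-C\Lambda$;
\item[(iii)] if $j\in S_r$, then $|e_{j,r}|\le\Lambda^{-1/5}\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. We take only two things from the induction hypothesis, so the constants do not accumulate. First, the settled arms are accurate at all times before $r$. Second, the number of pulls in (i) is at most $C\Lambda+1\le\Lambda^2$. Letters (a)--(d) refer to Lemma~\ref{lem:W}.

In a fast round $v$, some arm $i\notin S_{v-1}$ has $\pi_{i,v}\ge c_1/K$. By (c), this happens at most $C\Lambda$ times for each arm before it is settled. So there are at most $C\Lambda$ fast rounds up to time $r$.

Let $r_i$ be the last round $v\le r$ with $i\notin S_{v-1}$. Then $N_{i,r_i}\le\Lambda^2$. If $v\le r_i$ is a surprise for arm $i$, then Cauchy--Schwarz and (d) give
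\[
\|x_v\|^2_{V_{i,v-1}^{-1}}\ge\frac{c}{z+\log\Lambda}.
\]
So each such surprise raises $\log\det V_i$ by at least $c/(z+\log\Lambda)$. By (b), the total rise up to time $r_i$ is at most $C\log\Lambda$. The number of these surprises is thus at most $C(z+\log\Lambda)\log\Lambda\le C\Lambda$. Lemma~\ref{lem:slow} and (a) now give
\[
\sum_{v\le r\text{ slow}}q_v\le2\sum_i\sum_{v\le r_i}\chi_{i,v}\le C\Lambda .
\]
Adding the fast rounds proves the first bound in (i). The second follows from (a), since $\sum_iN_{i,r_i}\le2\sum_{v\le r}q_v+Cz$.

In every slow round, each settled arm is pulled with probability at least $c_0-c_1\ge c_1/K$. So (c) gives (ii).

For (iii), let $v$ be the time at which $j$ was settled, and let $\mu=\lmin(V_{j,r})\ge\Lambda$. By (ii), $N_{j,r}\le\Lambda^2+(r-v)\le C\mu^2$. Then (d) gives $|e_{j,r}|^2\le C(z+\log\mu)/\mu\le C\Lambda^{-1/2}$, which suffices for large $z_0$.
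\end{proof}

Combining (i) with (b) and (d), we see that under the same hypothesis on $W$,
\begin{equation}\label{eq:unsettled}
\|V_{i,r}\|\le Cz^2\quad\text{and}\quad|e_{i,r}|\le Cz\qquad\text{for all }i\notin S_r(z^2).
\end{equation}
Let $Z=\log\sup_rW_r\ge0$, so that $\P(Z>z)\le e^{-z}$. We can now describe what a long delay looks like.

\begin{lemma}\label{lem:stage}
There is a constant $C_1$ with the following property. Suppose $z\ge z_0$, $t\ge C_1z^2$, $Z\le z$ and $\tau>t$. Then there are a set $S$ with $2\le|S|=s\le K-1$ and an interval $I\subseteq[1,t]$ of at least $t/(3K)$ rounds such that, for all $r\in I$, $j\in S$ and $v\in\{r-1,r\}$,
\[
S_{r-1}(z^2)=S,\qquad\lmin(V_{j,v})\ge ct,\qquad|e_{j,v}|\le Cz/\sqrt t .
\]
Moreover, for some $r\in I$, every $i\notin S$ has $\dist(b_{i,r-1},\aff\beta_S)\le Cz^2t^{-1/\max(s-1,2)}$.
\end{lemma}

\begin{proof}
Work at level $z^2$. If all arms were settled at time $t$, they would stay accurate forever, and Lemma~\ref{lem:slow} would give $\tau\le t$. So $S_0,\dots,S_{t-1}$ are proper subsets of $[K]$ and take at most $K$ values. One value $S$ persists for at least $t/K$ rounds. Let $I$ be the second half of those rounds. For large $C_1$, Lemma~\ref{lem:settle}(ii) gives the eigenvalue bound. Fact~\ref{fact:ridge} and Lemma~\ref{lem:W}(e) then give the error bound.

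By Lemma~\ref{lem:settle}(i), some $r\in I$ has $q_r\le Cz^2/t<c_1$. Lemma~\ref{lem:slow} shows that $s\ge2$ and that $b_{i,r-1}$ is within $C(z^2/t)^{1/(s-1)}$ of $\aff b_{S,r-1}$. By \eqref{eq:unsettled}, the nearest point of this hull has barycentric coordinates of size at most $Cz$. Replacing each $b_{j,r-1}$ by $\beta_j$ therefore moves it by at most $Cz^2/\sqrt t$.
\end{proof}

The next lemma shows that such a coincidence is no more likely than its codimension suggests. We use two levels of settlement, because the reference arms must be accurate relative to the condition number of the arm that moves.

\begin{lemma}\label{lem:ball}
Let $\Q$ be regular, let $\emptyset\ne S\subsetneq[K]$, let $i\notin S$, and put $n=d-|S|+1\geq 1$. For all $z\ge z_0$ and $\delta>0$,
\[
\Q\big(Z\le z\text{, and for some $r$, }S_r(z^2)=S\text{ and }\dist(b_{i,r},\aff\beta_S)\le\delta\big)\le z^C\delta^n .
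\]
\end{lemma}

\begin{proof}
The plan is to bound the density of one move of arm $i$, and then to sum over all its moves. Let $H_0$ be the normal space of $\aff\beta_S$, which has dimension $n$, and let $\Pi$ be the orthogonal projection onto it. Put $\xi_r=\Pi(b_{i,r}-\beta_j)$ for any $j\in S$. Then $|\xi_r|=\dist(b_{i,r},\aff\beta_S)$, and $|\xi_0|\ge c$ by genericity.

Call round $r$ \emph{live} if $W_v\le e^z$ for all $v<r$ and $S_{r-1}(z^2)\subseteq S$. This is determined by $\F_{r-1}$, and the live rounds form an initial segment. In a live round, let $S'_{r-1}=S_{r-1}(z^{15})\subseteq S$ and $q'_r=\Q(a_r\notin S'_{r-1}\mid\F_{r-1})$. Lemma~\ref{lem:settle} is an almost sure statement, so it also holds under $\Q$. It gives
\begin{equation}\label{eq:count}
\#\{\text{live }r:a_r\notin S'_{r-1}\}\le Cz^{15}.
\end{equation}

\emph{One move.} Condition on $\F_{r-1}$ with $r$ live, and drop the time indices. Take the points $\beta_S$ and replace $\beta_j$ by $b_j$ for each $j\in S'$. By Lemma~\ref{lem:settle}(iii), each point moves by at most $z^{-3}$. Let $H$ be the normal space of the affine hull of the resulting points. It has dimension $n$. A unit vector $h\in H$ has $|\ip{h}{\beta_j-\beta_{j'}}|\le2z^{-3}$ for all $j,j'\in S$, and so $|h-\Pi h|\le Cz^{-3}$. Using \eqref{eq:unsettled} and taking $z_0$ large, we get
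\begin{equation}\label{eq:jac}
|\Pi V_i^{-1}h|\ge\ip{\Pi h}{V_i^{-1}h}\ge\|V_i\|^{-1}-Cz^{-3}\ge cz^{-2}.
\end{equation}

If $a_r=i$, then $\xi_r-\xi_{r-1}=uw$, where $w=\Pi V_i^{-1}x$ and $u$ is as in Fact~\ref{fact:ridge}. Apply Lemma~\ref{lem:fiber} to $S'$ and $H$, and change variables from $\eps$ to $u$. On $\{a_r=i\}$, the density of $(x,u)$ is at most
\[
C(1+|x|^2)\,\psi(g)\,e^{-(|x|^2+\eps^2)/(2\kappa')}\le Cz\,\psi(g)\,|u|^{-1/2}e^{-c|w|^2}.
\]
The inequality uses $|u|\le|\eps|+Cz|x|$ and $|w|\le|x|/\lambda$. For fixed $g$, the map $h\mapsto w$ is affine from $H$ to $H_0$, with Jacobian at least $(cz^{-2})^n$ by \eqref{eq:jac}. We make this change of variables and integrate over $g$. The density of $(w,u)$ is then at most $z^Cq'_r|u|^{-1/2}e^{-c|w|^2}$. Hence the density of $uw$ at $\zeta\in H_0$ is at most
\[
z^Cq'_r\int_\R|u|^{-n-1/2}e^{-c|\zeta|^2/u^2}du\le z^Cq'_r|\zeta|^{1/2-n}.
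\]
Integrating over a ball of radius $\delta$ gives
\begin{equation}\label{eq:move}
\Q(a_r=i,\ |\xi_r|\le\delta\mid\F_{r-1})\le z^Cq'_r\,\delta^n\max(\delta,|\xi_{r-1}|)^{1/2-n}.
\end{equation}

\emph{All moves.} Define a measure on $H_0$ by
\[
\mu(B)=\one\{\xi_0\in B\}+\E_\Q\sum_{r\text{ live}}\one\{a_r=i,\ \xi_r\in B\},
\]
and let $F(\delta)=\mu\{|\xi|\le\delta\}$. In a live round, $\xi_{r-1}$ is one of the points counted in the definition of $\mu$. So \eqref{eq:count} shows that, for any function $k\ge0$,
\[
\E_\Q\sum_{r\text{ live}}q'_rk(\xi_{r-1})=\E_\Q\sum_{r\text{ live}}\one\{a_r\notin S'_{r-1}\}k(\xi_{r-1})\le Cz^{15}\int k\,d\mu .
\]
Now sum \eqref{eq:move} over the live rounds, and use $|\xi_0|\ge c$ for the initial point. For some $\Gamma=z^C$, the total mass of $\mu$ is at most $\Gamma$, and for every $\delta>0$,
\[
F(\delta)\le\Gamma\delta^n\Big(1+\int\max(\delta,|\xi|)^{1/2-n}d\mu(\xi)\Big).
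\]
Fix $\delta_0>0$ and let $A=\sup_{\delta\ge\delta_0}F(\delta)/\delta^n$, which is finite. Let $\delta\ge\delta_0$ and $\rho>0$. Summing over the dyadic radii $2^k\delta$, the part of the integral where $\max(\delta,|\xi|)\le\rho$ is at most $CA\sqrt\rho$. The rest is at most $\Gamma\rho^{1/2-n}$. Therefore
\[
A\le\Gamma\big(1+CA\sqrt\rho+\Gamma\rho^{1/2-n}\big).
\]
Taking $\sqrt\rho=1/(2C\Gamma)$ gives $A\le z^C$, uniformly in $\delta_0$. This completes the proof, because the probability in the statement is at most $F(\delta)$.
\end{proof}

Taking $z$ of order $\log t$ at this point would lose logarithmic factors. To avoid the loss, we apply Lemma~\ref{lem:ball} under a measure that favors large values of $Z$.

\begin{lemma}\label{lem:tilt}
For a small constant $\theta>0$, we have $\E e^{\theta Z}\le2$, and the measure $d\Q=e^{\theta Z}d\P/\E e^{\theta Z}$ is regular with $\kappa'$ independent of $t$.
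\end{lemma}

\begin{proof}
Let $\theta\le1/2$, $Z_r=\log\max_{v\le r}W_v$ and $X_r=\E[e^{\theta Z}\mid\F_r]$. Ville's inequality gives $\P(Z-Z_r>u\mid\F_r)\le e^{-u}$, and so $e^{\theta Z_r}\le X_r\le2e^{\theta Z_r}$. By \eqref{eq:ratio},
\[
\tfrac12\le X_r/X_{r-1}\le2\exp\big(C\theta(1+|x_r|^2+\eps_r^2)\big).
\]
This ratio is the density of the conditional law of round $r$ under $\Q$ with respect to that under $\P$. So it is enough to take $C\theta\le1/(2\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} when $(K,d)\ne(3,2)$]
For $2\le s\le K-1$ we have
\[
\frac{d-s+1}{\max(s-1,2)}\ge\frac{d-K+2}{\max(K-2,2)}\ge\alpha .
\]
Let $\Q$ be as in Lemma~\ref{lem:tilt} and let $z\ge z_0$. If $t\ge C_1z^2$, then Lemmas~\ref{lem:stage} and~\ref{lem:ball}, with a union bound over $S$, give $\Q(\tau>t,Z\le z)\le z^Ct^{-\alpha}$. If $t<C_1z^2$, this bound is trivial after increasing $C$. Split according to the first $k\ge0$ with $Z\le2^kz_0$. Since $d\P/d\Q\le2e^{-\theta Z}$, we obtain
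\[
\P(\tau>t)\le C\sum_{k\ge0}e^{-\theta2^{k-1}z_0}(2^kz_0)^Ct^{-\alpha}\le Ct^{-\alpha}.\qedhere
\]
\end{proof}

For three arms in the plane, this argument only gives $t^{-1/2}$. We do better by showing that the line through the two settled estimates fluctuates too much to stay near the third. The calculation is a discrete version of the usual bound on the time that a martingale spends near a point.

\begin{proof}[Proof of Proposition~\ref{prop:upper} when $(K,d)=(3,2)$]
Let $t$ be large and take $z=\log t$, so that $\P(Z>z)\le1/t$. By symmetry, it suffices to bound by $C/t$ the probability that $Z\le z$ and the conclusion of Lemma~\ref{lem:stage} holds with $S=\{1,2\}$. Define
\[
D_r=\det(b_{1,r}-b_{3,r},\,b_{2,r}-b_{3,r}),\qquad\Delta_r=D_r-D_{r-1}.
\]
Call round $r$ \emph{ordinary} if $|b_{3,r-1}|\le Cz$ and, for $j=1,2$,
\[
\pi_{j,r}\ge c_0/2,\qquad ct\le\lmin(V_{j,r-1})\le\|V_{j,r-1}\|\le Ct,\qquad|e_{j,r-1}|\le Cz/\sqrt t .
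\]
This is determined by $\F_{r-1}$. By Lemmas~\ref{lem:slow}, \ref{lem:W}(b) and~\ref{lem:stage} and by \eqref{eq:unsettled}, we can choose the constants so that every slow round of $I$ is ordinary.

If $a_r\in\{1,2\}$, Fact~\ref{fact:ridge} gives $\Delta_r=G_r(\eps_r-\ip{x_r}{e_{a_r,r-1}})$. For $a_r=1$,
\[
G_r=\frac{\det(V_{1,r-1}^{-1}x_r,\ b_{2,r-1}-b_{3,r-1})}{1+\|x_r\|^2_{V_{1,r-1}^{-1}}},
\]
and the case $a_r=2$ is symmetric. In an ordinary round, $|G_r|\le Cz|x_r|/t$. Also, one of $b_1,b_2$ is at distance at least $c$ from $b_3$. So for one of the two arms, the numerator of $G_r$ is a linear form in $x_r$ of norm at least $c/t$. Call an ordinary round \emph{active} if $a_r\ne3$ and $|\Delta_r|\ge c/t$. By Fact~\ref{fact:slab} and the bound on the noise density, an ordinary round is active with conditional probability at least $c$.

Put $h=t^{-2/3}$ and $\varphi(u)=\sqrt{u^2+h^2}$. Then $|\varphi'|\le1$, $\varphi$ is convex, and $\varphi''\ge1/(3h)$ on $[-h,h]$. With probability at least $1-C/t$, the following three statements hold.
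\begin{enumerate}
\item For all $r\le t$, $|x_r|\le z$.
\item Every interval in $[1,t]$ with $k$ ordinary rounds has at least $ck-t^{2/3}$ active rounds.
\item On every interval in $[1,t]$, the sum of $\varphi'(D_{r-1})G_r\eps_r$ over the ordinary rounds with $a_r\ne3$ and $|x_r|\le z$ is at most $Cz^3/\sqrt t$ in absolute value.
\end{enumerate}
The last two follow from Azuma's inequality, in its bounded and sub-Gaussian forms, with a union bound over the intervals. In the third, the coefficients are at most $Cz^2/t$ and are determined before $\eps_r$ is drawn.

We show that these statements are incompatible with the event in question. By Lemma~\ref{lem:settle}(i), $I$ contains at most $Cz^2$ fast rounds and pulls of arm $3$. Delete them. The remaining set $I'$ is a union of at most $Cz^2$ intervals. In a slow round of $I$, Lemma~\ref{lem:slow} gives $|D_{r-1}|\le Cq_r$. Since $\sum_r q_r\le Cz^2$, all but $Cz^2/h=o(t)$ rounds of $I$ have $|D_{r-1}|,|D_r|\le h$. So $I'$ contains at least $ct$ active rounds with this property. Taylor's theorem and convexity give
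\[
\sum_{r\in I'}\big(\varphi(D_r)-\varphi(D_{r-1})-\varphi'(D_{r-1})\Delta_r\big)\ge ct\cdot\frac{t^{-2}}{h}=ct^{-1/3}.
\]
On the other hand, on each interval of $I'$ the estimate $b_3$ is fixed and $b_1,b_2$ stay within $Cz/\sqrt t$ of $\beta_1,\beta_2$. So the differences of $\varphi$ telescope to at most $Cz^2/\sqrt t$. The noise terms contribute at most $Cz^3/\sqrt t$, and the terms $\varphi'(D_{r-1})G_r\ip{x_r}{e_{a_r,r-1}}$ contribute at most $Cz^4/\sqrt t$. The whole sum is therefore at most $Cz^6/\sqrt t$, a contradiction for large $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Choose a set $S$ of $s=\min(K-1,d+1)\ge2$ arms that does not contain $i^*$. Choose $p\ne0$ in the relative interior of the simplex $\conv\beta_S$. We first show that greedy can reach a state in which the arms in $S$ are known well and all other estimates are near $p$.

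\begin{lemma}\label{lem:steer}
For any $\Lambda,\eta>0$ there are $t_0$ and $c'>0$ such that, for every $\delta\in(0,1]$, the following hold together with probability at least $c'\delta^{d-s+1}$:
\begin{align*}
&\lmin(V_{j,t_0})\ge\Lambda\ \text{ and }\ |V_{j,t_0}e_{j,t_0}|\le1&&\text{for all }j\in S,\\
&|b_{i,t_0}-p|\le\eta\ \text{ and }\ \dist(b_{i,t_0},\aff\beta_S)\le\delta&&\text{for all }i\notin S.
\end{align*}
\end{lemma}

\begin{proof}
We construct one finite history and then perturb it. Choices are invariant under positive scaling of the context, so we take all contexts to have norm less than $1/\kappa$. By Fact~\ref{fact:ridge}, a suitable reward moves the pulled estimate by any desired multiple of $V^{-1}x$.

Let $w_i=p$ for $i\notin S$ and $w_j=p+\rho(\beta_j-p)$ for $j\in S$. Take $\rho>0$ so small that all inner products $\ip{w_i}{w_j}$ are positive. In round $i\le K$, use a negative multiple of $w_i$ as the context. The arms already pulled have negative scores and the others tie at zero. Break the tie in favor of arm $i$, and choose the reward that makes its estimate $w_i$.

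Next we move the arms $j\in S$ to their true parameters, one at a time. Before and after each move, every $k\in S$ has an estimate $p+\rho_k(\beta_k-p)$ with $\rho_k>0$, and all other estimates equal $p$. The gradient $x$ of the $j$th barycentric coordinate of $\conv\beta_S$ has $\ip{x}{\beta_j-p}>0$ and $\ip{x}{\beta_k-p}<0$ for $k\in S\setminus\{j\}$. So arm $j$ is strictly best on an open cone. Pull it there, with a reward that makes $|b_j|$ very large. The new matrix $V_j$ does not depend on this reward. Now use a positive multiple of $V_j(b_j-\beta_j)$ as the context. Arm $j$ is again strictly best, because $(b_j-\beta_j)^\top V_j(b_j-b_k)>0$ for all $k\ne j$ when $|b_j|$ is large. Choose the reward that moves its estimate to $\beta_j$.

Finally, pull each $j\in S$ repeatedly, with zero noise, at $d$ linearly independent contexts in its open cone. The estimates do not move, and eventually $\lmin(V_j)>\Lambda$. Let $t_0$ be the total number of rounds.

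Consider a small product neighborhood of this sequence of pairs $(x_r,y_r)$. The only ties were among arms that had never been pulled, so throughout the neighborhood the same tie-breaking leads to the same arms. The joint density of following these arms and seeing these pairs is bounded below there. By continuity, all the required inequalities hold, except possibly the one involving $\delta$. That one is vacuous if $s=d+1$.

Otherwise $i^*$ is the only arm outside $S$. It was pulled once, so its estimate is $yx/(\lambda+|x|^2)$ for a single pair $(x,y)$. This map has a surjective derivative when $x\ne0$ and $y\ne0$: varying $y$ gives the direction of $x$, and varying $x$ orthogonally to itself gives the other directions. Its value at our pair is $p\in\aff\beta_S$. So the preimage of the $\delta$-neighborhood of $\aff\beta_S$ occupies at least a constant times $\delta^{d-s+1}$ of our neighborhood.
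\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In this proof $c,C,\eta$ and $\Lambda$ do not depend on $L$, and errors are measured from the parameters $L\beta_j$. Apply Lemma~\ref{lem:steer} to the scaled instance, with the point $Lp$ and radius $L\eta$, for a small $\eta$ and a large $\Lambda\ge1$ to be chosen. Condition on any history up to $t_0$ in the resulting event.

Call a time $r\ge t_0$ \emph{safe} if only arms in $S$ were pulled in rounds $t_0+1,\dots,r$, and $|e_{j,v}|\le L\eta$ for all $j\in S$ and $t_0\le v\le r$. Let $q_{r+1}=\P(a_{r+1}\notin S\mid\F_r)$. At a safe time, Lemma~\ref{lem:cone}(c), applied to the estimates divided by $L$, gives
\begin{equation}\label{eq:hazard}
q_{r+1}\le C\min\Big(\eta,\ \frac{\delta+\max_{j\in S}|e_{j,r}|}{L}\Big)^{s-1},
\end{equation}
and it gives $q_{r+1}=0$ if $s=d+1$. We choose $\eta$ so small that $q_{r+1}\le\min(\nu,1/2)$ and, by Lemma~\ref{lem:cone}(a), each $j\in S$ has $\pi_{j,r+1}\ge c$.

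Define a new law $\widetilde\P$ as follows. In each round that follows a safe time, condition the context and the choice on $a_r\in S$. Leave the noise and all other rounds unchanged. The context densities are then at most $2\kappa e^{-|x|^2/\kappa}$, so Fact~\ref{fact:moments} and Lemma~\ref{lem:eig} apply under $\widetilde\P$ from time $t_0$ on. Write $\widetilde M_{j,k}=M_{j,t_0+k}-M_{j,t_0}$. For large $C$, there is an event $G$ with $\widetilde\P(G)\ge1/2$ on which, for all $j\in S$ and $k\ge1$,
\[
|\widetilde M_{j,k}|\le Ck^{2/3},\qquad\text{and}\qquad
\lmin(V_{j,t_0+k}-V_{j,t_0})\ge ck-C\ \text{ if time $t_0+k-1$ is safe}.
\]
The first bound follows from Fact~\ref{fact:moments} with exponent $2$ and a union bound over dyadic ranges of $k$. The second follows from Ville's inequality. On $G$, if time $t_0+k-1$ is safe, then
\[
|e_{j,t_0+k}|\le\frac{1+|\widetilde M_{j,k}|}{\Lambda+\max(0,ck-C)}.
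\]
This also holds for $k=0$. For large $\Lambda$ it is at most $\eta$ for every $k$. By induction, all times are safe on $G$, $\widetilde\P$-almost surely. If $s=d+1$, then $\widetilde\P$ coincides with $\P$, and this proves (a).

Now let $d\ge K-1$, so that $s=K-1$, and take $\delta=T^{-1/(K-2)}$. The last display, \eqref{eq:hazard} and Fact~\ref{fact:moments} give
\[
\widetilde\E\Big[\one_G\sum_{t_0<r\le T}q_r\Big]\le\frac{C}{L^{K-2}}\Big(1+\sum_{k=1}^Tk^{-(K-2)/2}\Big)=:h_T .
\]
Using $1-q\ge e^{-2q}$ for $q\le1/2$, and then Jensen's inequality conditionally on $G$, we get
\[
\P(T\text{ is safe}\mid\F_{t_0})\ge\widetilde\E\Big[\one_G\prod_{t_0<r\le T}(1-q_r)\Big]\ge\tfrac12e^{-4h_T}.
\]
If $T$ is safe, then $B_T$ holds. The event of Lemma~\ref{lem:steer} has probability at least $c_L\delta^{d-K+2}=c_LT^{-\alpha}$. Finally, $h_T\le C$ for $K\ge5$, and $h_T\le C(1+\log T)/L^2$ for $K=4$. This proves (b) and (c).
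\end{proof}

\subsection{Proof of Lemma~\ref{lem:regret}}\label{app:regret}

\begin{proof}
Let $E_t=\max_i|e_{i,t}|$. If greedy pulls $i$ at context $x$ in round $t+1$ while $j\ne i$ is optimal, then $0\le\ip{x}{\beta_j-\beta_i}\le2|x|E_t$. Since $d\ge2$ and $\beta_i\ne\beta_j$, these contexts lie in a cone with $\omega\le CE_t$. Polar coordinates give
\begin{equation}\label{eq:margin}
\E[\ell_{t+1}+\ell_{t+1}^2\mid\F_t]\le C\min(1,E_t^2).
\end{equation}
Apply Lemma~\ref{lem:eig} with $p=c_0$. Outside an event of probability at most $Ce^{-ct}$, the inequality $\tau\le t/2$ implies $\lmin(V_{i,t})\ge ct$ for all $i$, and hence
\begin{equation}\label{eq:err}
E_t^2\le Ct^{-2}\Big(1+\sum_i|M_{i,t}|^2\Big).
\end{equation}
The right side has expectation at most $C/t$. This proves the first claim.

By Borel--Cantelli, almost surely on $\{\tau<\infty\}$, \eqref{eq:err} holds for all large $t$. Fix an arm and drop its index. Let $X_0=|M_1|$ and $X_k=2^{-k/2}\max_{2^{k-1}<t\le2^k}|M_t-M_{2^{k-1}}|$ for $k\ge1$. By Fact~\ref{fact:moments}, the $X_k$ have bounded conditional fourth moments. The martingale strong law then gives $\sum_{k\le n}X_k^2=O(n)$ almost surely. For $t\le2^k$ we have $|M_t|\le\sum_{j\le k}2^{j/2}X_j$, so by Cauchy--Schwarz,
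\[
\sum_{t\le2^n}\frac{|M_t|^2}{t^2}\le C\sum_{k\le n}\sum_{j\le k}2^{(j-k)/2}X_j^2=O(n).
\]
Thus $\sum_{t\le T}E_t^2=O(\log T)$. By \eqref{eq:margin}, the compensator of $R_T$ and the predictable variance of its martingale part are both $O(\log T)$. The martingale strong law gives $R_T=O(\log T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:warm}}\label{app:warm}

\begin{proof}
For the upper bounds, note that in a forced round the event $\{a_r\notin S\}$ is either certain or impossible. So Lemma~\ref{lem:fiber} holds there with $U=\R^d$ or $U=\emptyset$. The choice is also invariant under scaling of the context, as Lemma~\ref{lem:W} requires. In Lemma~\ref{lem:settle}, count the $Km$ forced rounds as fast, so that Lemma~\ref{lem:slow} is applied only to greedy rounds. In Lemma~\ref{lem:stage}, take $C_1$ so large that $I$ starts after the warm start. The other steps are unchanged.

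For the lower bounds, replace the first $K$ rounds in Lemma~\ref{lem:steer} by the forced rounds. Give all $m$ pulls of arm $i$ the same pair $(x,y)$, with $x$ a nonzero multiple of $w_i$ and $y$ chosen so that the estimate $myx/(\lambda+m|x|^2)$ equals $w_i$. This expression has a surjective derivative in $(x,y)$. Hence so does the estimate as a function of all $m$ pairs, and the rest of the argument applies as before.
\end{proof}

\end{document}
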